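# Very ample line bundles on Hilbert schemes of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(S,L)$ be a general polarized K3 surface. For all $n,r\ge2$, we prove that the line bundle $L_n-r\delta$ on $S^{[n]}$ is very ample if and only if its Beauville–Bogomolov–Fujiki square is at least $4$. For $r=2$ we prove this on every K3 surface of Picard rank one, by means of an interpolation theorem for stable bundles. As a consequence, a general polarization of square at least $4$ and divisibility $1$ on a manifold of $K3^{[n]}$-type is very ample, in every dimension.

## 1. Introduction

By Saint-Donat's theorem [SD], the polarization of a general complex K3 surface is very ample as soon as its square is at least $4$. In higher dimension the available bounds grow with the dimension. Let ${}^n\mathcal M^{(1)}_{2d}$ be the moduli space of manifolds of $K3^{[n]}$-type with a polarization of square $2d$ and divisibility $1$. Its general member is known to be very ample for $d\ge n+1$ [D, Corollary 3.9]. Pilastro [P] has obtained bounds of the same kind in higher divisibility.

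Such bounds come from Hilbert schemes. If $(S,L)$ is a primitively polarized K3 surface of genus $g$, then $S^{[n]}$ carries the line bundle $L_n$ induced by $L$, and the class $\delta$ of half the divisor of non-reduced subschemes. The line bundle $L_n-r\delta$ has divisibility $1$ and square $2d$, where
$$d=g-1-r^2(n-1).$$
We use this notation throughout.

For $r=1$ and $\operatorname{Pic}(S)=\mathbb ZL$, it is very ample exactly when $d\ge n+1$ (see [CG] and [D, Section 3.6]). Ríos Ortiz, Rojas and Song [RRS, Theorem A(1)] proved that $L_2-2\delta$ is very ample for $d\ge2$ whenever $\operatorname{Pic}(S)=\mathbb ZL$, and suggested that positivity should improve with $r$. More recently, Meng [Me] showed that $L_2-4\delta$ is very ample for a general K3 surface of genus $21$.

Our first result treats all $n$, $r$ and $g$.

**Theorem A.** *Let $n,r\ge2$, and let $(S,L)$ be a general polarized K3 surface of genus $g$. Then $L_n-r\delta$ is very ample if and only if $d\ge2$, that is,*
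$$g\ge r^2(n-1)+3.$$
*For $n=2$ and $r\ge3$, the resulting embedding is projectively normal.*

Here "general" refers to a dense Zariski open subset of the moduli space. For $r=2$, and for all but finitely many $d$ when $r\ge3$, the hypothesis of [RRS] suffices.

**Theorem B.** *Let $n\ge2$, and let $(S,L)$ be any polarized K3 surface of genus $g$ with $\operatorname{Pic}(S)=\mathbb ZL$.*

1. *The line bundle $L_n-2\delta$ is very ample if and only if $g\ge4n-1$.*
2. *For $r\ge2$, the line bundle $L_n-r\delta$ is very ample if $d\ge2r-1$ or $d=r$.*

The very ampleness theorem of [RRS] is the case $n=2$ of (1). For $r\ge3$ and $2\le d\le2r-2$ with $d\neq r$, we do not know whether the open set in Theorem A contains every surface of Picard rank one.

Either theorem answers the very ampleness part of the last question in [RRS, Section 6].

**Corollary C.** *Let $n\ge2$. For a general $(X,H)\in{}^n\mathcal M^{(1)}_{2d}$, the line bundle $H$ is very ample if and only if $2d\ge4$.*

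As in [RRS], we obtain sections of $L_n-r\delta$ by evaluating a stable bundle of rank $r$ on finite subschemes. For large $n$, Mukai's inequality no longer excludes subschemes on which a given bundle behaves badly. We show instead that the bundle can be deformed to suit the subscheme. Let $\mathcal M(r,L,s)$ be the moduli space of stable sheaves with Mukai vector $(r,L,s)$.

**Theorem D.** *Assume $\operatorname{Pic}(S)=\mathbb ZL$, and let $r\ge2$ and $s$ be integers such that either*

1. *$g\ge r(s+1)$, or*
2. *$g=rs+1$ and $\gcd(r,s)=1$.*

*Let $\xi\subset S$ be any finite subscheme. Then a general $E\in\mathcal M(r,L,s)$ satisfies $H^0(E\otimes\mathcal I_\xi)=0$ or $H^1(E\otimes\mathcal I_\xi)=0$.*

For $\xi=\varnothing$ this is an instance of the weak Brill–Noether property studied in [CNY]. The analogous interpolation problem on $\mathbb P^2$ is considered in [CH]. Case (2) is close to Yoshioka's results on Fourier–Mukai transforms [Y], which are also used in [RRS], and we include a short proof. The main new point is case (1), which we reduce to a degree computation on a flag bundle over $S$.

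For $r\ge3$, Theorem A is proved by degenerating $(S^{[n]},L_n-r\delta)$ to the symmetric power, in its Chow embedding, of a different K3 surface of degree $2d$. Degenerations to divisorial contractions were used in [FMOS] to study involutions.

### Structure of the paper

Section 2 collects the standard facts we need. Theorems D, B and A are proved in Sections 3, 4 and 5 respectively. Section 6 discusses what remains open.

## 2. Preliminaries

### 2.1. Hilbert schemes and their deformations

Let $\widetilde H(S,\mathbb Z)$ be the Mukai lattice, with pairing $\langle a,b\rangle=a_2\cdot b_2-a_0b_4-a_4b_0$, and put $v=(1,0,1-n)$. We identify $H^2(S^{[n]},\mathbb Z)$ with $v^\perp$ so that
$$L_n-x\delta=(x,L,x(n-1)).$$
We will use two results.

**Nef cone** [BM, Theorem 12.1]. The nef cone of $S^{[n]}$ is one of the chambers cut out in the positive cone by the hyperplanes $a^\perp$. Here $a$ runs over the nonzero algebraic classes in $\widetilde H(S,\mathbb Z)$ with $a^2\ge-2$ and $|\langle a,v\rangle|\le n-1$.

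**Torelli theorem** [Ma1, Theorems 1.3 and 9.8]. Let $X$ be a Kähler deformation of $S_0^{[n]}$, and embed $H^2(X,\mathbb Z)$ in $\widetilde H(S_0,\mathbb Z)$ by parallel transport. Suppose that a Hodge isometry $H^2(S^{[n]},\mathbb Z)\to H^2(X,\mathbb Z)$ extends to an isometry of the Mukai lattices and sends some Kähler class to a Kähler class. Then it is induced by an isomorphism.

By Kodaira vanishing, very ampleness is an open condition in families of hyperkähler manifolds. The moduli space of polarized K3 surfaces of genus $g$ is irreducible, and so is ${}^n\mathcal M_{2d}^{(1)}$ [D, Theorem 3.5].

### 2.2. Stable sheaves

In this subsection $\operatorname{Pic}(S)=\mathbb ZL$. We write $c_1(B)=\deg(B)L$ and $\mu(B)=\deg(B)/\operatorname{rk}(B)$.

The space $\mathcal M(r,L,s)$ is non-empty if and only if $rs\le g$. It is then smooth, projective and irreducible of dimension $2(g-rs)$ (see [H, Chapter 10] and [Y]). Its members are slope stable, with $\chi(E)=r+s$ and $H^2(E)=0$.

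For $r\ge2$ the general member is locally free. Indeed, if $E^{\vee\vee}/E$ has length $k\ge1$, then $E^{\vee\vee}\in\mathcal M(r,L,s+k)$. By [HL, Theorem 6.A.1], such sheaves depend on at most $2(g-rs)-k(r-1)$ parameters.

Let $E\in\mathcal M(r,L,s)$ be locally free along a finite subscheme $\xi$. A tangent vector $\tau\in\operatorname{Ext}^1(E,E)$ induces a map
$$\tau_*\colon H^0(E\otimes\mathcal I_\xi)\to H^1(E\otimes\mathcal I_\xi).$$

**Lemma 2.1.** *A general $E'\in\mathcal M(r,L,s)$ satisfies $h^0(E'\otimes\mathcal I_\xi)\le\dim\ker\tau_*$.*

*Proof.* By smoothness, $\tau$ is tangent to a family $E_t$ over a disc. Near $t=0$, the cohomology of $E_t\otimes\mathcal I_\xi$ is computed by a matrix $A(t)\colon H^0(E\otimes\mathcal I_\xi)\to H^1(E\otimes\mathcal I_\xi)$ with $A(0)=0$ and $A'(0)=\pm\tau_*$. Hence $\operatorname{rk}A(t)\ge\operatorname{rk}\tau_*$ for small $t\ne0$. ∎

We will compute $\tau_*$ using the derived dual $F=R\mathcal Hom(E,\mathcal O_S)$. We have $H^i(E\otimes\mathcal I_\xi)=\operatorname{Ext}^i(F,\mathcal I_\xi)$ and $\operatorname{Ext}^1(E,E)=\operatorname{Ext}^1(F,F)$. For $\varphi\in\operatorname{Hom}(F,\mathcal I_\xi)$ and $e\in\operatorname{Ext}^1(\mathcal I_\xi,F)$, the Serre pairings satisfy, up to a fixed sign,
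$$(e,\tau_*\varphi)=(e\circ\varphi,\tau).\tag{2.1}$$

### 2.3. Polarizations of square 2

The sharpness of our bounds comes from the following fact (compare [FMOS, Section 6]).

**Lemma 2.2.** *If $(X,H)\in{}^n\mathcal M^{(1)}_2$, then $H$ is not very ample.*

*Proof.* Let $(S_0,L_0)$ be a K3 double plane with covering involution $\iota$. Put $X_0=S_0^{[n]}$, $Y_0=S_0^{(n)}$ and $H_0=(L_0)_n$.

By [N, Theorem 2.2] and [Ma2], the Hilbert–Chow morphism deforms to contractions $X_t\to Y_t$ and induces a double cover $\operatorname{Def}(X_0)\to\operatorname{Def}(Y_0)$. The covering involution acts on periods as the reflection in $\delta$.

Let $B\subset\operatorname{Def}(X_0)$ be the locus where $H_0$ deforms. On $H_0^\perp$, the action of $\iota$ is minus the reflection in $\delta$, so $\iota$ acts on $B$ as the covering involution. It therefore fixes the image of $B$ in $\operatorname{Def}(Y_0)$ pointwise, and extends to a fibrewise involution of the polarized family $(Y_t,H_t)_{t\in B}$.

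This involution acts by a scalar on $H^0(Y_0,H_0)=\operatorname{Sym}^nH^0(L_0)$. Since higher cohomology vanishes, it also acts by a scalar on $H^0(Y_t,H_t)$. For very general $t\in B$ we have $X_t=Y_t$, so $H_t$ is not very ample on $X_t$. The lemma follows by openness and irreducibility. ∎

## 3. Proof of Theorem D

Throughout this section $\operatorname{Pic}(S)=\mathbb ZL$ and $r\ge2$.

### 3.1. A degree on the flag bundle

Let $F_0$ be a slope stable bundle of rank $r$ and degree $-1$. Let $\pi\colon P\to S$ parametrize the flags $\ell\subset K\subset F_0(p)$ in the fibres of $F_0$, with $\dim\ell=1$ and $\dim K=r-1$. For $r=2$ this means $\ell=K$. We also write $\ell$ and $K$ for the tautological bundles, and set $Q=\pi^*F_0/K$.

**Lemma 3.1.** *There is an integer-valued additive function $\nu$ on coherent sheaves on $P$ with the following properties, where $B$ denotes a torsion-free sheaf on $S$.*

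1. *$\nu(\ell)=\nu(Q)=0$, and $\nu(\pi^*B)=r\deg B+\operatorname{rk}B$.*
2. *If $\mu_{\max}(B)<-1/r$, every nonzero subsheaf of $\pi^*B$ has $\nu<0$.*
3. *If $\mu_{\min}(B)>-1/r$, every quotient of $\pi^*B$ of positive rank has $\nu>0$.*

*Proof.* Let $C\subset S$ be a general curve of large degree, and put $P_C=\pi^{-1}(C)$. By the Mehta–Ramanathan theorem [HL, Section 7.2], $F_0|_C$ is semistable. Hence the classes
$$\alpha=-c_1(\ell)+\tfrac1r c_1(F_0),\qquad\beta=c_1(Q)-\tfrac1rc_1(F_0)$$
are nef on the bundles of lines and of hyperplanes in $F_0|_C$, respectively. They satisfy $\alpha^r=\beta^r=0$.

In the fibre product of these two projective bundles, $P_C$ is a divisor of class $\alpha+\beta$, and $(\alpha+\beta)^{2r-1}=0$. By nefness, on $P_C$ we get
$$\alpha\cdot(\alpha+\beta)^{2r-3}=\beta\cdot(\alpha+\beta)^{2r-3}=0.$$
Since $\alpha+\beta$ is relatively ample over $C$, we may define
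$$\deg_P(D)=\frac{D\cdot(\alpha+\beta)^{2r-3}\cdot P_C}{\pi^*L\cdot(\alpha+\beta)^{2r-3}\cdot P_C}.$$
On the generators $\pi^*L,\ell,Q$ of $\operatorname{Pic}(P)$, this takes the values $1,-1/r,-1/r$. In particular it is independent of $C$. The function
$$\nu(N)=r\deg_P(\det N)+\operatorname{rk}N$$
is thus integer-valued and satisfies (1).

Let $N\subset\pi^*B$ have rank $k>0$. Choose $C$ so that the Harder–Narasimhan filtration of $B$ restricts to that of $B|_C$. For rational $\epsilon>0$, the class $\alpha+\beta+\epsilon\pi^*L$ is ample on $P_C$. Let $\Gamma$ be a general complete intersection curve for a multiple of this class.

The curve $\Gamma$ passes through a general point of $P$, so $\det N|_\Gamma\to\bigwedge^k\pi^*B|_\Gamma$ is nonzero. Semistability is preserved by pullback along $\Gamma\to C$, hence
$$\det N\cdot\Gamma\le k\,\mu_{\max}(B)\,(\pi^*L\cdot\Gamma).$$
Letting $\epsilon\to0$ gives $\deg_P(\det N)\le k\,\mu_{\max}(B)$, which proves (2).

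The same curves show that $\deg_P\ge0$ on effective divisors. To prove (3) we may therefore assume that the quotient is torsion-free, and then we apply the last inequality to its dual inside $\pi^*B^\vee$. ∎

### 3.2. The case $g\ge r(s+1)$

Choose a locally free $E_0\in\mathcal M(r,L,s+1)$ for which $h^0(E_0\otimes\mathcal I_\xi)$ takes its general value. Put
$$F_0=E_0^\vee,\qquad V=\operatorname{Hom}(F_0,\mathcal I_\xi),\qquad W=\operatorname{Ext}^1(F_0,\mathcal I_\xi)=\operatorname{Ext}^1(\mathcal I_\xi,F_0)^\vee.$$
For $p\notin\xi$, the kernel $E$ of a surjection $E_0\to\mathcal O_p$ belongs to $\mathcal M(r,L,s)$. If $V=0$, then $H^0(E\otimes\mathcal I_\xi)=0$ and we are done. So assume $V\neq0$. By Lemma 2.1, it suffices to find such an $E$ and a tangent vector $\tau$ for which $\tau_*$ has maximal rank.

**Step 1: two slope estimates.** Let $R$ be the kernel of the evaluation map $V\otimes F_0\to\mathcal I_\xi$, and consider the universal extension
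$$0\to W\otimes F_0\to G\to\mathcal I_\xi\to0.$$
We claim that
$$\mu_{\max}(R)<-1/r<\mu_{\min}(G).\tag{3.1}$$
The weak inequalities follow from the stability of $F_0$.

Suppose that $R$ has a stable subsheaf of slope $-1/r$. Its saturation in $V\otimes F_0$ is $\varphi\otimes F_0$ for some $\varphi\neq0$. As $R$ is saturated, it contains $\varphi\otimes F_0$. This says that $\varphi=0$, a contradiction.

Suppose that $G$ has a stable torsion-free quotient $G'$ of slope $-1/r$. Then $G'$ is not a quotient of $\mathcal I_\xi$, so $W\otimes F_0\to G'$ is nonzero. Any nonzero map $F_0\to G'$ induces an isomorphism $F_0\cong G'^{\vee\vee}$, and so $G'\cong F_0$. Hence some nonzero map $W\otimes F_0\to F_0$ extends to $G$. This is impossible, because the connecting map $W^\vee\to\operatorname{Ext}^1(\mathcal I_\xi,F_0)$ is an isomorphism.

**Step 2: a morphism of maximal rank.** By Lemma 2.1 and the choice of $E_0$, every tangent vector at $E_0$ induces the zero map $V\to W$. By (2.1), we get $e\circ\varphi=0$ for all $\varphi\in V$ and $e\in\operatorname{Ext}^1(\mathcal I_\xi,F_0)$. Thus every $\varphi\in V$ lifts to a morphism $\widetilde\varphi\colon F_0\to G$, and we choose these lifts linearly in $\varphi$.

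On the flag bundle $P$ of $F_0$, the lifts define a morphism
$$m\colon V\otimes\ell\to T:=\pi^*G/(W\otimes K).$$
The target fits into an exact sequence
$$0\to W\otimes Q\to T\to\pi^*\mathcal I_\xi\to0.\tag{3.2}$$
By Lemma 3.1(1),
$$\nu(\operatorname{coker}m)-\nu(\ker m)=\nu(T)-\nu(V\otimes\ell)=1.$$
Now $\ker m$ is a subsheaf of $\pi^*R$, and $\operatorname{coker}m$ is a quotient of $\pi^*G$. If both had positive rank, then (3.1) and Lemma 3.1 would give $\nu(\ker m)\le-1$ and $\nu(\operatorname{coker}m)\ge1$. This contradicts the displayed equality. Therefore $m$ has maximal rank at a general point $x=(p,\ell,K)$ of $P$.

Fix such a point, with $p\notin\xi$. Since $V\ne0$, the evaluation map $V\otimes\ell\to\mathcal I_\xi(p)=\mathbb C$ is onto. Put $V'=\{\varphi\in V:\varphi(\ell)=0\}$. By (3.2), the restriction
$$m'\colon V'\otimes\ell\to W\otimes Q(x)$$
has the same kernel and cokernel as $m(x)$. So $m'$ has maximal rank too.

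**Step 3: realizing $m'$ by a tangent vector.** Let $E=\ker(E_0\to\ell^\vee\otimes\mathcal O_p)$, and let $F$ be its derived dual. There is an exact triangle
$$\mathcal O_p[-2]\xrightarrow{\ \kappa\ }F_0\xrightarrow{\ i\ }F\xrightarrow{\ \rho\ }\mathcal O_p[-1].$$
For sheaves $B$ that are locally free near $p$, we identify $\operatorname{Hom}(\mathcal O_p[-2],B)$ with the fibre $B(p)$, functorially in $B$. Then $\kappa$ is a generator of $\ell$.

Applying $\operatorname{Hom}(-,\mathcal I_\xi)$ to the triangle gives $\operatorname{Hom}(F,\mathcal I_\xi)=V'$ and $\operatorname{Ext}^1(F,\mathcal I_\xi)=W$. Dually, composition with $i$ identifies $\operatorname{Ext}^1(\mathcal I_\xi,F_0)$ with $\operatorname{Ext}^1(\mathcal I_\xi,F)$.

Omitting shifts from the notation, define
$$j\colon F_0(p)\to\operatorname{Ext}^1(F,F),\qquad y\mapsto i\circ y\circ\rho.$$
We claim that $\ker j=\ell$. Clearly $j(\kappa)=0$. Conversely, if $j(y)=0$, then $y\circ\rho=\kappa\circ u$ for some $u\in\operatorname{Hom}(F,\mathcal O_p[-1])$. The triangle shows that this group is spanned by $\rho$, so $y\circ\rho=0$. Hence $y$ is the image of $\kappa$ under an endomorphism of $F_0$. As $F_0$ is simple, $y\in\ell$.

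Since $\ell\subset K$, Serre duality now provides a class $\tau\in\operatorname{Ext}^1(F,F)$ such that $y\mapsto(j(y),\tau)$ is the projection $F_0(p)\to Q(x)\cong\mathbb C$.

For $\varphi\in V'$, complete the middle square below to a morphism of triangles:
$$\begin{array}{ccccccc}
\mathcal O_p[-2]&\xrightarrow{\kappa}&F_0&\xrightarrow{i}&F&\xrightarrow{\rho}&\mathcal O_p[-1]\\
\downarrow{\scriptstyle c}&&\downarrow{\scriptstyle\widetilde\varphi}&&\downarrow{\scriptstyle\varphi}&&\downarrow{\scriptstyle c[1]}\\
W\otimes F_0&\to&G&\to&\mathcal I_\xi&\to&W\otimes F_0[1].
\end{array}$$
The left square says that $c=\widetilde\varphi(\kappa)$ in $W\otimes F_0(p)\subset G(p)$. The right square gives
$$i\circ e\circ\varphi=j\big((e\otimes\mathrm{id})(c)\big)\qquad\text{for all }e\in W^\vee=\operatorname{Ext}^1(\mathcal I_\xi,F_0).$$
Pairing with $\tau$ and using (2.1), we find $\tau_*\varphi=\pm m'(\varphi\otimes\kappa)$. Thus $\tau_*$ has maximal rank, which proves case (1). ∎

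### 3.3. The case $g=rs+1$

Here $M=\mathcal M(r,L,s)$ is a fine moduli space and a K3 surface of Picard rank one. Every $E\in M$ is locally free, because $r(s+1)>g$. It also satisfies $H^1(E)=0$. Otherwise a non-split extension of $E$ by $\mathcal O_S$ would be slope stable, with Mukai vector $(r+1,L,s+1)$, whereas $(r+1)(s+1)>g$.

A universal bundle $\mathcal E$ defines an equivalence $\Phi=Rp_{M*}(\mathcal E\otimes p_S^*(-))$ of derived categories [H, Chapter 16]. The surjection $\mathcal O_S\to\mathcal O_\xi$ induces a morphism of vector bundles
$$\mathrm{ev}\colon\mathcal V:=\Phi(\mathcal O_S)\to\Phi(\mathcal O_\xi),$$
whose fibre at $E$ is $H^0(E)\to H^0(E|_\xi)$. We must show that it has maximal rank generically.

Define an integer-valued function on the numerical Grothendieck group of $M$ by
$$\nu(\Phi(B))=-r\deg B-\operatorname{rk}B.$$
It vanishes on points of $M$ and on the rank $r$ bundles $\mathcal E_q=\Phi(\mathcal O_q)$, and these two classes generate its kernel. In particular, $\nu(N)=0$ implies that $r$ divides $\operatorname{rk}N$. Moreover, there is a constant $c\ne0$ such that
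$$\nu(N)=c\cdot\operatorname{rk}(N)\big(\mu(N)-\mu(\mathcal E_q)\big)$$
whenever $N$ has positive rank.

On a K3 surface of Picard rank one, a simple bundle with primitive isotropic Mukai vector is Gieseker stable [Mu, Proposition 3.14]. This applies to $\mathcal E_q$, which is then slope stable by the divisibility of ranks just noted. Evaluation at enough points embeds $\mathcal V$ in a direct sum of bundles $\mathcal E_q$. As $\nu(\mathcal V)=-1$, it follows that $c>0$.

Every nonzero subsheaf of $\mathcal V$ has $\nu<0$. If not, $\mathcal V$ would contain a stable sheaf $N$ with $\nu(N)=0$. For general $q$ the map $N\to\mathcal E_q$ is nonzero, so $N^{\vee\vee}\cong\mathcal E_q$. But the bundles $\mathcal E_q$ are pairwise non-isomorphic.

Suppose now that both $\ker(\mathrm{ev})$ and $\operatorname{coker}(\mathrm{ev})$ have positive rank. Then
$$\nu(\operatorname{coker}(\mathrm{ev}))=1+\nu(\ker(\mathrm{ev}))\le0.$$
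The bundle $\Phi(\mathcal O_\xi)$ is an iterated extension of bundles $\mathcal E_q$ with $q\in\xi$, so it is slope semistable with $\nu=0$. Hence $\operatorname{coker}(\mathrm{ev})$ has a stable torsion-free quotient with $\nu=0$, whose double dual is one of these $\mathcal E_q$.

We obtain a nonzero morphism $\Phi(\mathcal O_\xi)\to\Phi(\mathcal O_q)$ whose composition with $\mathrm{ev}$ is zero. Since $\Phi$ is fully faithful, it comes from a nonzero morphism $\mathcal O_\xi\to\mathcal O_q$ that kills $1$. This is absurd, and Theorem D is proved. ∎

## 4. Proof of Theorem B

The passage from Theorem D to very ampleness follows the method of [RRS, Section 3.1].

*Proof of (2).* Set $s=r(n-1)+1$, which is prime to $r$. The condition $d\ge2r-1$ is equivalent to $g\ge r(s+1)$, and $d=r$ is equivalent to $g=rs+1$. So Theorem D applies.

Let $\Xi\subset S^{[n]}$ be a subscheme of length $2$. Let $Z\subset S\times\Xi$ be the corresponding family, and let $\zeta\subset S$ be the scheme-theoretic image of $Z$. If $\zeta$ had length at most $n$, we would have $Z=\zeta\times\Xi$, and $\Xi\to S^{[n]}$ would be constant. Hence $\zeta$ contains a subscheme $\eta$ of length $n+1$.

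Take a general bundle $E\in\mathcal M(r,L,s)$. For each of the at most two points $\xi$ of $\Xi$ we have $\chi(E\otimes\mathcal I_\xi)=1$, while $\chi(E\otimes\mathcal I_\eta)=1-r<0$. Theorem D gives
$$H^1(E\otimes\mathcal I_\xi)=0,\qquad H^0(E\otimes\mathcal I_\eta)=0.$$

Let $E^{[n]}$ be the tautological bundle on $S^{[n]}$. By the first vanishing, the evaluation map $H^0(E)\otimes\mathcal O\to E^{[n]}$ is surjective near $\Xi$, with kernel of rank one. Its maximal minors are sections of $\det E^{[n]}=L_n-r\delta$. Near $\Xi$ they define the morphism
$$\xi\longmapsto[H^0(E\otimes\mathcal I_\xi)]\in\mathbb P(H^0(E)).$$
If this morphism contracted $\Xi$, a nonzero section of $E$ would vanish on $Z$, hence on $\zeta$ and on $\eta$. The second vanishing excludes this. Thus $|L_n-r\delta|$ embeds every subscheme of length $2$. ∎

*Proof of (1).* For $r=2$, part (2) covers all $d\ge2$, that is, all $g\ge4n-1$. If $d\le0$ the line bundle is not ample, and if $d=1$ it is not very ample by Lemma 2.2. ∎

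*Proof of Corollary C.* For $d\ge2$, Theorem B(1) with $g=4n-3+d$ provides a very ample member of ${}^n\mathcal M^{(1)}_{2d}$. We conclude by openness and irreducibility. The case $d=1$ is Lemma 2.2. ∎

## 5. Proof of Theorem A

The condition $d\ge2$ is necessary for the reasons just given, and the case $r=2$ follows from Theorem B by openness. From now on, $r\ge3$ and $d\ge2$.

### 5.1. Ampleness

**Lemma 5.1.** *If $\operatorname{Pic}(S)=\mathbb ZL$, then $L_n-r\delta$ is ample.*

*Proof.* The classes $L_n-x\delta$ with $0<x\le r$ lie in the positive cone, and they are ample for small $x$. It suffices to show that none of them is orthogonal to a nonzero class $a=(a_0,cL,a_4)$ with $a^2\ge-2$ and $|\langle a,v\rangle|\le N:=n-1$.

Suppose otherwise. Changing the sign of $a$, we may assume $c\ge0$. Put
$$k=\langle a,v\rangle=a_0N-a_4,\qquad m=a_0N+a_4.$$
Orthogonality reads $xm=2c(g-1)$. If $c=0$, then $a=a_0v$, and $|k|\le N$ forces $a=0$. So $c\ge1$, and
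$$b:=m-2crN\ge 2cd/r>0.$$
Since $k\equiv-b\pmod{2N}$ and $|k|\le N$, we have $|k|\le b$. Therefore
$$a^2=2c^2(g-1)-\frac{m^2-k^2}{2N}\le2c^2d-2crb\le-2c^2d\le-4,$$
a contradiction. ∎

### 5.2. Deforming the Chow embedding

**Proposition 5.2.** *Let $L_0$ be a very ample line bundle on a K3 surface $S_0$, and let $(\mathcal X,\mathcal H)\to\Delta$ be a deformation of $(S_0^{[n]},(L_0)_n)$ over a disc. After shrinking $\Delta$, the following hold for every $t\in\Delta$.*

1. *$H_t$ is globally generated.*
2. *If $H_t$ is ample, then it is very ample. If in addition $n=2$, the embedding is projectively normal.*

*Proof.* By Kawamata–Viehweg vanishing, the positive powers of $H_0$ have no higher cohomology, so their sections extend to nearby fibres. Put $U=H^0(L_0)$, so that $H^0(H_0)=\operatorname{Sym}^nU$. The system $|H_0|$ defines the composition
$$\phi_0\colon S_0^{[n]}\to S_0^{(n)}\to\mathbb P(U^\vee)^{(n)}\to\mathbb P:=\mathbb P(\operatorname{Sym}^nU^\vee).$$
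The second arrow is a closed immersion because taking invariants is exact. The third is the Chow embedding, which is a closed immersion in characteristic zero [GKZ, Chapter 4, Section 2]. As $S_0^{(n)}$ is normal, $\mathcal O_{\mathbb P}\to\phi_{0*}\mathcal O_{X_0}$ is surjective.

After shrinking $\Delta$, the map $\phi_0$ extends to a proper morphism $\phi\colon\mathcal X\to\mathbb P\times\Delta$ defined by sections of $\mathcal H$. This gives (1).

Left exactness of $\phi_*$ gives an injection
$$\phi_*\mathcal O_{\mathcal X}/t\,\phi_*\mathcal O_{\mathcal X}\hookrightarrow\phi_{0*}\mathcal O_{X_0}.$$
Hence $\mathcal O_{\mathbb P\times\Delta}\to\phi_*\mathcal O_{\mathcal X}$ is surjective modulo $t$. By Nakayama's lemma, it is surjective after shrinking $\Delta$ again. If $H_t$ is ample, then $\phi$ is finite over a neighbourhood of $\mathbb P\times\{t\}$, so it is a closed immersion there.

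Now let $n=2$. The multiplication maps on $X_0$ factor as
$$\operatorname{Sym}^k(\operatorname{Sym}^2U)\to\operatorname{Sym}^2(\operatorname{Sym}^kU)\to\operatorname{Sym}^2H^0(L_0^k)=H^0(H_0^k).$$
The second arrow is onto because $S_0$ is projectively normal [SD].

For the first arrow, view $\operatorname{Sym}^2(\operatorname{Sym}^kU)$ as a space of functions of $(x,y)\in U^\vee\times U^\vee$. As a $\mathrm{GL}(U)$-module it is generated by its highest weight vectors
$$(x_1y_1)^{k-2i}(x_1y_2-x_2y_1)^{2i},\qquad0\le2i\le k.$$
These lie in the image, since $(x_1y_2-x_2y_1)^2=(x_1y_2+x_2y_1)^2-4(x_1y_1)(x_2y_2)$.

It follows that $\operatorname{Sym}^kH^0(H_t)\to H^0(H_t^k)$ is onto for $k\le5$ and small $t$. When $H_t$ is very ample, Kodaira vanishing and Castelnuovo–Mumford regularity give surjectivity in the remaining degrees. ∎

### 5.3. The degeneration

We now construct a family as in Proposition 5.2 that has $(S^{[n]},L_n-r\delta)$ as a fibre.

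By surjectivity of the period map, there is a K3 surface $S_0$ with
$$\operatorname{Pic}(S_0)=\mathbb ZL_0\oplus\mathbb Zf,\qquad L_0^2=2d,\quad L_0\cdot f=r,\quad f^2=0,$$
and we may take $L_0$ to be nef. The class $xL_0+yf$ has square $2x(dx+ry)$ and degree $2dx+ry$. So a class of square $-2$ has degree $\pm(d-1)\ne0$, and $L_0$ is ample. A nonzero isotropic class has degree a nonzero multiple of $r\ge3$. By [SD], a primitive ample class of square at least $4$ is very ample unless some isotropic class has degree $1$ or $2$. Hence $L_0$ is very ample.

In $\Lambda=\widetilde H(S_0,\mathbb Z)$, consider the algebraic classes
$$v=(1,0,1-n),\qquad h=(0,L_0,0),\qquad p=(0,-f,1),\qquad o=v+(n-1)p.$$
They satisfy $o^2=p^2=0$ and $\langle o,p\rangle=-1$. Thus $\Lambda=\mathbb Zo\oplus\Lambda'\oplus\mathbb Zp$, where $\Lambda'=\{o,p\}^\perp\subset v^\perp$ is isometric to the K3 lattice.

Since $\langle h,p\rangle=-r$ and $\langle h,v\rangle=0$, we have
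$$h=r\,o+\lambda+r(n-1)\,p\qquad\text{with }\lambda\in\Lambda'.\tag{5.1}$$
Here $\lambda^2=2d+2r^2(n-1)=2g-2$. The class $\lambda$ is primitive, because its component in $H^2(S_0,\mathbb Z)$ is $L_0+2r(n-1)f$.

The period of $X_0=S_0^{[n]}$ is orthogonal to $v$, $h$ and $p$. It therefore lies in the period domain $\Omega$ of $\lambda^\perp\subset\Lambda'$. Choose a small disc $\Delta\subset\Omega$ centred at this period and contained in no hyperplane $\gamma^\perp$ with $\gamma\in\Lambda'\setminus\mathbb Z\lambda$. By the local Torelli theorem, $\Delta$ is the base of a deformation $(\mathcal X,\mathcal H)$ of $(X_0,(L_0)_n)$ with $c_1(H_t)=h$. Shrink $\Delta$ as in Proposition 5.2, and pick $t\in\Delta$ outside all these hyperplanes.

The point $t\in\Omega$ is the period of a K3 surface $S$ with $\operatorname{Pic}(S)=\mathbb ZL$, for a marking $H^2(S,\mathbb Z)\cong\Lambda'$ sending $L$ to $\lambda$. Changing the sign of the marking if necessary, we may assume that $L$ is ample. Its genus is $g$.

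Extend the marking to an isometry $\widetilde H(S,\mathbb Z)\to\Lambda$ by $(1,0,0)\mapsto o$ and $(0,0,1)\mapsto p$. This sends $(1,0,1-n)$ to $v$, so it restricts to a Hodge isometry
$$\psi\colon H^2(S^{[n]},\mathbb Z)\to H^2(X_t,\mathbb Z).$$
By (5.1), $\psi(L_n-r\delta)=c_1(H_t)$.

As $H_t$ is globally generated, $c_1(H_t)$ is a limit of Kähler classes. By Lemma 5.1, $L_n-r\delta$ lies in the Kähler cone, which is open. Hence $\psi$ sends some Kähler class to a Kähler class, and the Torelli theorem gives
$$(S^{[n]},L_n-r\delta)\cong(X_t,H_t).$$

In particular $H_t$ is ample. By Proposition 5.2, $L_n-r\delta$ is very ample, and the embedding is projectively normal if $n=2$. Both properties are Zariski open on the irreducible moduli space of polarized K3 surfaces of genus $g$. This proves Theorem A. ∎

## 6. Final questions and comments

The main question left open is whether the generality assumption in Theorem A can always be replaced by that of Theorem B.

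**Question 6.1.** *Let $r\ge3$ and $2\le d\le2r-2$ with $d\ne r$. Is $L_n-r\delta$ very ample for every K3 surface with $\operatorname{Pic}(S)=\mathbb ZL$?*

On every such surface the line bundle is ample, by Lemma 5.1. It is globally generated if $d\ge r-1$: apply Theorem D with $s=r(n-1)$ and take the determinant of the evaluation map.

An extension of Theorem D to all moduli spaces of positive dimension would answer the question for $d\ge r$. Theorem D does not extend to rigid bundles. If $g=2s$, a nonzero section of the bundle $E\in\mathcal M(2,L,s)$ vanishes on a subscheme $\xi$ of length $s+1$. Then $h^0(E\otimes\mathcal I_\xi)>0$ although $\chi(E\otimes\mathcal I_\xi)=-s<0$.

Finally, [RRS] also asks whether the embeddings of Corollary C are projectively normal. This can fail for dimension reasons. We have $h^0(X,H^k)=\binom{k^2d+n+1}{n}$, so for $n=3$ and $d=2$,
$$\dim\operatorname{Sym}^2H^0(X,H)=210<220=h^0(X,H^2).$$
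For any fixed $d\ge2$ it fails for all large $n$, since the two sides are polynomials in $n$ of degrees $2d+2$ and $4d+1$.
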